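\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ga}{\varGamma}
\newcommand{\Up}{\varUpsilon}
\newcommand{\Ss}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ag}{\mathfrak a}
\newcommand{\lgo}{\mathfrak l}
\newcommand{\Pg}{\mathfrak P}
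\newcommand{\ot}{\otimes}
\newcommand{\sw}[1]{_{(#1)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Finite duals of PI Hopf algebras]{Hopf subalgebras of the finite dual\\ of a PI Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 16T05; 16P40; 16P90; 16R20.}

\begin{abstract}
We attach a linear group and a non-negative integer to every Hopf subalgebra of the finite dual of an affine PI
Hopf algebra. These two data decide whether the subalgebra is affine, co-Frobenius or Noetherian, and they give
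its Gelfand-Kirillov dimension. No commutative Hopf subalgebra is required. When there is a cofinite central one,
we also decide cosemisimplicity and compute the global dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Hopf algebra $H$ is \emph{affine PI} if it is finitely generated as an algebra and satisfies a polynomial identity.
Algebras of functions on algebraic groups and their quantizations at roots of 1 belong to this class, and so does
every Noetherian PI Hopf algebra \cite{htwz}. The Hopf subalgebras of the finite dual $H^{\circ}$ correspond to the
tensor subcategories of $\rep H$. We work over an algebraically closed field $\ku$ of characteristic 0.
If $H = \Oc(G)$, then these Hopf subalgebras are the smash products $U(\lgo)\rtimes \ku\Lambda$, where $\lgo$ is a
Lie subalgebra of $\operatorname{Lie} G$ and $\Lambda$ is an abstract subgroup of $G$ that normalizes it. Their
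finiteness properties are governed by the theorems of Hall, Tits and Gromov.

\medbreak
Andruskiewitsch, Natale and Torrecillas \cite{ant} carried part of this picture over to noncommutative $H$.
They take a Noetherian $H$ with a central Hopf subalgebra $A$ such that $H_{\varepsilon} = H/HA^+$ is
finite-dimensional and $A \subset H$ is cleft. For $\Lambda \leq \Alg(A,\ku)$, the modules on which $A$ acts
semisimply with characters in $\Lambda$ define a Hopf subalgebra $\cH(\Lambda)$ of $H^{\circ}$. Their main result
\cite[Theorem 1.1]{ant} describes the finiteness properties of $\cH(\Lambda)$ in terms of $\Lambda$ and
$H_{\varepsilon}$. Earlier, Brown, Couto and Jahn \cite{bcj} decomposed the whole of $H^{\circ}$, under additional
hypotheses, when $H$ is a finite module over a normal commutative Hopf subalgebra. In both works the group comes
from that subalgebra. But an affine PI Hopf algebra need not be finite over any normal commutative Hopf
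subalgebra \cite{gl}.

\medbreak
Here we treat \emph{every} Hopf subalgebra $K$ of $H^{\circ}$, for \emph{every} affine PI Hopf algebra $H$.
We obtain the missing group from Galois theory. Let $X$ be a generic simple $H$-module, defined over an
algebraically closed extension $\Omega$ of $\ku$. Let $N$ be the span of the matrix coefficients of the modules
$V\ot X$, where $V$ runs over the finite-dimensional $K$-comodules. The automorphisms of $\Omega/\ku$ that preserve
$N$ stabilize a finitely generated subfield with algebraic closure $\Omega$, and they induce a group $\Ga$ on it.
The derivations of $\Omega/\ku$ that preserve $N$ form an $\Omega$-vector space of finite dimension $\ell$.
See Definitions \ref{def:Gamma} and \ref{def:ell}.

\begin{theorem}\label{thm:main}
Let $H$ be an affine PI Hopf algebra and let $K$ be a Hopf subalgebra of $H^{\circ}$. Then $\Ga$ is a linear group
over $\ku$, and the following hold.
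\begin{enumerate}
\item $K$ is affine if and only if $\Ga$ is finitely generated.
\item $K$ is co-Frobenius if and only if $\ell = 0$.
\item $\GK K = \ell + \GK \ku\Ga$.
\item $K$ is Noetherian if and only if $\Ga$ is polycyclic-by-finite.
\end{enumerate}
\end{theorem}

Some consequences can be stated without reference to $\Ga$. Parts (i) to (iii) below answer, for this class of Hopf
algebras, general questions posed in \cite[Question 5.1]{wz}, \cite{a-survey} and \cite[\S 4.2]{htwz}.

\begin{coro}\label{coro:main}
Let $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $K$ is Noetherian, then it is affine.
\item If $K$ is Noetherian, then so is every Hopf subalgebra of $K$.
\item If $K$ is affine and $\GK K < \infty$, then $K$ is Noetherian.
\item $\GK K$ is an integer or $\infty$. If $K$ is affine, then its growth is either polynomial or exponential.
\end{enumerate}
\end{coro}

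Cosemisimplicity and regularity are not determined by $\Ga$ and $\ell$, as the case $\dim H < \infty$ shows.
We settle them only in the presence of a central Hopf subalgebra, where $\Ga$ and $\ell$ also take a familiar form.

\begin{theorem}\label{thm:central}
Let $A$ be a central Hopf subalgebra of a Noetherian Hopf algebra $H$ with $\dim H_{\varepsilon} < \infty$, and let
$K$ be any Hopf subalgebra of $H^{\circ}$. Set $\ag = K \cap H_{\varepsilon}^*$ and let $U(\lgo)\rtimes\ku\Lambda$ be
the image of $K$ in $A^{\circ}$.
\begin{enumerate}
\item The sequence $\ag \hookrightarrow K \twoheadrightarrow U(\lgo)\rtimes\ku\Lambda$ is exact.
\item Theorem \ref{thm:main} holds with $\Lambda$ in place of $\Ga$ and with $\ell = \dim\lgo$.
\item $K$ is cosemisimple if and only if $\ag$ is semisimple and $\lgo = 0$.
\item $\gldim K = \dim\lgo + \cd_{\ku}\Lambda$ if $\ag$ is semisimple, and $\gldim K = \infty$ otherwise.
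\end{enumerate}
\end{theorem}

The case $K = \cH(\Lambda)$ gives all six parts of \cite[Theorem 1.1]{ant} without cleftness. It also gives the
converse of the first part, and it replaces the last part by a formula that needs no Noetherian hypothesis on $K$.

\medbreak
The proofs in \cite{ant} use a strong grading of $\cH(\Lambda)$, which has no counterpart in general. Our substitute
is that a form of $N$ is finitely generated both over $K$ and over a skew group ring of $\Ga$ with coefficients in
differential operators, the two actions commuting.

Section \ref{sec:prelim} collects background. Section \ref{sec:bounded} deals with relative Hopf modules when the
simple comodules have bounded dimension. In Section \ref{sec:generic} we construct $\Ga$ and $\ell$ and describe $N$.
Theorem \ref{thm:main} is the conjunction of Proposition \ref{prop:linear} and Theorems \ref{thm:affine},
\ref{thm:cofrob}, \ref{thm:gk} and \ref{thm:noeth}. Theorem \ref{thm:central} is proved in Section \ref{sec:examples}.

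\subsection*{Notations}
Antipodes are assumed to be bijective, also for Hopf subalgebras, and are denoted by $\Ss$. Comodules are right
comodules, and $\Hom^L$ is the space of $L$-comodule maps. We write $[M:V]$ for the multiplicity of $V$ as a
composition factor of $M$. If $F$ is a field extension of $\ku$, then $K_F = F\ot K$. The cohomological dimension of a
group over $\ku$ is denoted by $\cd_{\ku}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix coefficients}\label{subsec:coefficients}
Let $L$ be a Hopf algebra over an algebraically closed field. A finite-dimensional comodule $V$ has a coefficient
coalgebra $C_V\subset L$ and a character $\chi_V\in C_V$. One has $C_{V\ot W} = C_VC_W$ and
$\chi_{V\ot W} = \chi_V\chi_W$. The comodule $L$ is injective, $\dim \Hom^L(V,L) = \dim V$, and the images of the
comodule maps $V\to L$ span $C_V$.

By \cite{lin}, $L$ is co-Frobenius if and only if the injective hulls of the simple right, equivalently left,
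comodules are finite-dimensional. For $V$ simple, the hull of the left comodule $V^*$ has dimension $[L:V]$.

If $L = H^{\circ}$, then finite-dimensional $L$-comodules are the same as finite-dimensional left $H$-modules, and the
subcoalgebras of $L$ are the subspaces stable under the translations $f\mapsto f(a\,\cdot\,b)$, $a,b\in H$. Moreover
$L$ embeds in a product of finite-dimensional algebras. Hence it is \emph{weakly finite}: a square matrix over $L$
with a one-sided inverse is invertible.

\begin{theorem}\label{thm:skryabin} \cite[Proposition 3.7, Theorem 4.2]{skryabin}
Let $L$ be a weakly finite Hopf algebra and let $B$ be a finite-dimensional $L$-comodule algebra. If some maximal ideal
of $B$ contains no non-zero costable ideal, then $B$ is a Frobenius algebra. \qed
\end{theorem}

\subsection{Affine PI algebras}
Let $H$ be an affine PI algebra with prime radical $J$. The following facts are standard, see
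\cite[Chapter 13]{mr}, \cite[Chapter 6]{rowen} and \cite{braun}.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} There is $D$ such that, for every algebraically closed field $\Omega\supset\ku$, the simple
$H_{\Omega}$-modules have dimension at most $D$.

\item\label{P2} If $P$ is a prime ideal, then $H/P$ has a simple quotient ring $Q_P$, of finite dimension over its
center $Z_P$. The field $Z_P$ is finitely generated, and it is the field of fractions of the center of $H/P$.
Let $d(P)$ be its transcendence degree. If $P\subsetneq P'$ are primes, then $d(P') < d(P)$.

\item\label{P3} $J$ is nilpotent. There are finitely many minimal primes $P$, and the product of their $Q_P$ is the
classical quotient ring of $H/J$.

\item\label{P4} Let $\mathbf A$ be a finite-dimensional central simple algebra over a field $F \supset \ku$, and let
$H\to \mathbf A$ be an algebra map whose image spans $\mathbf A$ over $F$. Then the kernel $P$ is prime, the map
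extends to $Q_P$, and $Q_P\ot_{Z_P}F\simeq \mathbf A$.
\end{enumerate}

\subsection{Groups}
Two subgroups are \emph{commensurable} if their intersection has finite index in both.

\begin{theorem}\label{thm:schlichting} \cite{schlichting,bl}
Let $T'$ be a subgroup of a group $T$. If the indices $[T' : T'\cap \sigma T'\sigma^{-1}]$, $\sigma\in T$, are bounded,
then $T'$ is commensurable with a normal subgroup of $T$. \qed
\end{theorem}

The next lemma adapts an argument of Milnor \cite{milnor} to coset spaces.

\begin{lemma}\label{lemma:milnor}
Let $\Ga$ be a finitely generated group and let $\Up$ be a nilpotent normal subgroup with $\Ga/\Up$ abelian. Assume
that $\Up$ has a finitely generated subgroup $\Up'$ such that, for every finite $\Sigma\subset\Ga$, the number of
cosets $\Up'\gamma$ with $\gamma\in\Sigma^n$ is bounded by a polynomial in $n$. Then $\Ga$ is polycyclic.
\end{lemma}

\begin{proof}
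The hypothesis is preserved when $\Up'$ is enlarged. As $\Ga/\Up$ is finitely presented, we may assume that $\Up$ is
the normal closure of $\Up'$.

Let $t\in\Ga$, let $b$ belong to a finite generating set of $\Up'$, and set $b_i = t^ibt^{-i}$. The $2^n$ products
$b_1^{e_1}\cdots b_n^{e_n}$, $e_i\in\{0,1\}$, lie in $\{1,b,t^{\pm1}\}^{3n}$. So for large $n$ two of them lie in the
same coset of $\Up'$. If $j$ is the last place where the exponents differ, then
$b_j\in\langle \Up', b_1,\dots,b_{j-1}\rangle$. Conjugating, we get
$b_{i+j}\in\langle t^s\Up't^{-s} : 0\le s<i+j\rangle$ for all $i\geq 0$. This holds for each generator $b$, and
likewise for $t^{-1}$. Hence $\langle t^s\Up't^{-s} : s\in\mathbb Z\rangle$ is finitely generated.

Apply this successively to generators $t_m,\dots,t_1$ of $\Ga$. We obtain a finitely generated $\Up''\leq\Up$ that
contains the conjugates of $\Up'$ by all the elements $t_1^{s_1}\cdots t_m^{s_m}$. These elements represent all of
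$\Ga/\Up$, so $\Up''$ maps onto $\Up/[\Up,\Up]$. Since $\Up$ is nilpotent, $\Up = \Up''$, and the lemma follows.
\end{proof}

\section{Hopf algebras with simple comodules of bounded dimension}\label{sec:bounded}

In this section the base field is any algebraically closed field, and $L$ is a Hopf algebra whose simple comodules have
bounded dimension.

\subsection{Relative Hopf modules}
Let $\varphi: K\to L$ be a Hopf algebra map. A \emph{Hopf module} is a left $K$-module and $L$-comodule $M$ whose
coaction sends $\kappa m$ to $\kappa\sw1 m\sw0\ot\varphi(\kappa\sw2)m\sw1$. If $V$ is a finite-dimensional
$K$-comodule, then $v\ot m\mapsto v\sw0\ot \Ss(v\sw1)m$ is an isomorphism of $L$-comodules
\begin{align}\label{eq:absorb}
M^{\oplus\dim V}\simeq V\ot M.
\end{align}
For a simple $L$-comodule $Y$, set $r_Y(M) = \dim\Hom^L(Y,M)/\dim Y$. We say that $M$ is \emph{bounded} if
$\sup_Y r_Y(M)<\infty$. The supremum is then attained, because the denominators are bounded. The idea of looking at a
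maximum of such ratios is taken from Skryabin's proof of his freeness theorem \cite{skryabin}.

\begin{lemma}\label{lemma:cofree}
Let $M\neq0$ be a bounded Hopf module and let $Y$ maximize $r_Y(M)$. Set $a = \dim Y$ and $b = \dim\Hom^L(Y,M)$.
If $M$ is a comodule over the subcoalgebra $\varphi(K)C_Y$, then
$M^{\oplus a}\simeq(\varphi(K)C_Y)^{\oplus b}$ as comodules.
\end{lemma}

\begin{proof}
By the choice of $Y$, the socle of $M^{\oplus a}$ embeds in $L^{\oplus b}$. Since $L$ is injective, we may regard
$M^{\oplus a}$ as a subcomodule of $L^{\oplus b}$, and then it lies in $(\varphi(K)C_Y)^{\oplus b}$. Let $V$ be a
finite-dimensional $K$-comodule. By adjunction and \eqref{eq:absorb}, applied to a dual of $V$,
\begin{align*}
\dim\Hom^L(V\ot Y,M^{\oplus a}) = ab\dim V = \dim\Hom^L(V\ot Y,L^{\oplus b}).
\end{align*}
So every comodule map $V\ot Y\to L^{\oplus b}$ has its image in $M^{\oplus a}$. As $V$ varies, these images span
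$(\varphi(K)C_Y)^{\oplus b}$.
\end{proof}

\subsection{The orbit of a simple comodule}
Assume now that $L = H^{\circ}$ for some Hopf algebra $H$, and that $K$ is a Hopf subalgebra of $L$.

\begin{prop}\label{prop:orbit}
Let $X$ be a simple $L$-comodule and let $N = KC_X$.
\begin{enumerate}
\item $(K\ot X)^{\oplus a}\simeq N^{\oplus b}$ as comodules, for some $a,b\geq1$.
\item Every simple $N$-comodule $Y$ embeds in $V\ot X$ for some simple $K$-comodule $V$, and $KC_Y = N$.
\item The left $K$-module $K$ is a direct summand of $N^{\oplus\dim X}$.
\end{enumerate}
\end{prop}

\begin{proof}
The Hopf module $P = K\ot X$ is bounded, since $P\subset L\ot X\simeq L^{\oplus\dim X}$. Let $Y$ be a simple
subcomodule of $P$. Then $Y$ embeds in $V\ot X$ for some finite-dimensional $V$, and by filtering $V$ we may take it
simple. By adjunction $X$ is a quotient of $V'\ot Y$, where $V'$ is a dual of $V$. Hence $KC_Y = N$. Now
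Lemma \ref{lemma:cofree} gives (i). By (i), every simple $N$-comodule embeds in $P$, and (ii) follows.

\medbreak
Let $\cN$ be the category of bounded Hopf modules that are $N$-comodules. By (ii) and Lemma \ref{lemma:cofree}, every
non-zero $M\in\cN$ is an injective $N$-comodule with $\Hom^L(X,M)\neq0$. So a Hopf submodule of $M$ splits off as a
comodule, and the quotient is again bounded. Thus $\cN$ is abelian, and the functor
$\Hom_{\cN}(P,-)\simeq\Hom^L(X,-)$ is exact, faithful and has finite-dimensional values. It is therefore an
equivalence from $\cN$ to the finite-dimensional right modules over $B = \End_{\cN}P$.

We claim that $B$ is Frobenius. An element of $B$ is given by a comodule map $\phi: X\to K\ot X\subset\Hom(H,X)$, and it
induces on $P/K^+P = X$ the operator $\beta: x\mapsto\phi(x)(1)$. The condition that $\phi$ be $H$-linear is
equivalent to
\begin{align*}
\phi(x)(h) = \Ss^{-1}(h\sw2)\,\beta\, h\sw1 x = \ad(\Ss^{-1}h)(\beta)\,x, \qquad h\in H,\ x\in X,
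\end{align*}
where $\ad(h)(\beta) = h\sw1\beta\,\Ss(h\sw2)$. So $\phi\mapsto\beta$ identifies the algebra $B$ with the largest
$K$-subcomodule of $\End X$ for the adjoint action. In particular $B$ is an $L$-comodule algebra. If $I\neq0$ is a
costable ideal, then $IX$ is a non-zero $H$-submodule, so $IX = X$. Thus a product of non-zero costable ideals is never
nilpotent. Hence one of the finitely many maximal ideals of $B$ contains no such ideal, and
Theorem \ref{thm:skryabin} proves the claim.

It follows that $P$ is an injective object of $\cN$. The map $\kappa\ot x\mapsto x\sw0\ot\kappa x\sw1$ is a morphism of
Hopf modules $P\to N^{\oplus\dim X}$. It is injective, with left inverse $x\ot f\mapsto f\Ss^{-1}(x\sw1)\ot x\sw0$.
So it splits in $\cN$. Since $P$ is a free $K$-module, (iii) follows.
\end{proof}

\section{Generic modules}\label{sec:generic}

\emph{In Sections \ref{sec:generic} and \ref{sec:properties}, $H$ is an affine PI Hopf algebra and $K$ is a Hopf
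subalgebra of $H^{\circ}$.} Dividing $H$ by the Hopf ideal $(H^{\circ})^{\perp}$ does not change $H^{\circ}$. So we
assume that the ideals of finite codimension of $H$ have zero intersection.

\subsection{The group $\Ga$}
Let $d$ be the maximum of $d(P)$ and let $\Pg$ be the set of primes with $d(P) = d$. These primes are minimal, so $\Pg$
is finite. Set $Q = \prod_{P\in\Pg}Q_P$. Let $\Omega$ be an algebraic closure of $\ku(t_1,\dots,t_d)$ and let
\begin{align*}
L = (H_{\Omega})^{\circ}\subset\Hom_{\ku}(H,\Omega).
\end{align*}
By \ref{P1}, Section \ref{sec:bounded} applies to $K_{\Omega}\subset L$. The simple $K_{\Omega}$-comodules come from
simple $K$-comodules, as $\ku$ is algebraically closed.

For a $\ku$-linear map $\psi:\Omega\to\Omega$ and $f\in L$, write $\psi\cdot f = \psi\circ f$. This operation commutes
with the translations by elements of $H$. Since the elements of $K$ take values in $\ku$, we also have
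\begin{align}\label{eq:commute}
\psi\cdot(\kappa f) = \kappa\,(\psi\cdot f), \qquad \kappa\in K,\ f\in L.
\end{align}

By \ref{P4}, a simple $L$-comodule $Y$ amounts to a prime $P$, its annihilator in $H$, together with an embedding
$\iota_Y:Z_P\to\Omega$. The image $Z_Y$ of $\iota_Y$ is the field generated by $\chi_Y(H)$, and $Y$ is defined over the
algebraic closure of $Z_Y$. For $\sigma\in\Aut(\Omega/\ku)$, let $\sigma Y$ correspond to $\sigma\iota_Y$. Then
$\sigma\cdot C_Y = C_{\sigma Y}$ and $\sigma\cdot\chi_Y = \chi_{\sigma Y}$.

We call $Y$ \emph{generic} if $P\in\Pg$, that is, if $\Omega$ is algebraic over $Z_Y$. In this case the stabilizer of
$Y$ is $T_Y = \Gal(\Omega/Z_Y)$. Generic modules with the same annihilator are conjugate under $\Aut(\Omega/\ku)$.

\medbreak
Fix a generic $X$. Let $N = K_{\Omega}C_X$, let $\cX$ be the set of isomorphism classes of simple $N$-comodules, and let
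\begin{align*}
T = \{\sigma\in\Aut(\Omega/\ku):\sigma\cdot N = N\}.
\end{align*}
By \eqref{eq:commute} and Proposition \ref{prop:orbit} (ii), $\sigma\in T$ as soon as $\sigma Y\in\cX$ for one
$Y\in\cX$. A subfield of $\Omega$ is \emph{admissible} if it is $T$-stable, finitely generated over $\ku$, and has
algebraic closure $\Omega$.

\begin{lemma}\label{lemma:admissible}
Every $Y\in\cX$ is generic, and $T$ has finitely many orbits on $\cX$. There exists an admissible field.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:orbit} (ii), applied to $Y$ in place of $X$, the module $X$ embeds in $V\ot Y$ for some $V$
defined over $\ku$. So $X$ is defined over the algebraic closure of $Z_Y$, which must then be $\Omega$. Thus $Y$ is
generic, and there are at most $|\Pg|$ orbits.

Let $\sigma\in T$. Then $\sigma X$ embeds in $V\ot X$ with $V$ simple and defined over $\ku$. The subgroup $T_X$ of $T$
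permutes the composition factors of $V\ot X$, and there are at most $D^2$ of them. Hence
\begin{align*}
[T_X:T_X\cap\sigma T_X\sigma^{-1}]\leq D^2.
\end{align*}
By Theorem \ref{thm:schlichting}, $T_X$ is commensurable with a normal subgroup $T_0$ of $T$. Let $E_0\subset E_1$ be
the fixed fields of $T_0$ and of $T_0\cap T_X$. The elements of $E_1$ have bounded degree over $Z_X$, so $E_1$ is a finite
extension of $Z_X$. They have finite $T_0$-orbits, so $E_1$ is algebraic over $E_0$. Therefore $E_0$ is admissible.
\end{proof}

\begin{definition}\label{def:Gamma}
Choose an admissible field $E_0$. Then $\Ga$ is the image of $T$ in $\Aut(E_0/\ku)$.
\end{definition}

All that follows holds for any choice of $X$ and $E_0$. The kernel of $T\to\Ga$ contains $\Gal(\Omega/E_0Z_X)$, so it is
$\Gal(\Omega/E)$ for a finite extension $E$ of $E_0$. The field $E$ is admissible, and $\Ga = T/\Gal(\Omega/E)$ acts
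faithfully on it.

Let $\cY$ be the set of $\Gal(\Omega/E)$-orbits in $\cX$, and let $y_0$ be the orbit of $X$. For $Y\in\cX$, the field
$EZ_Y$ is finite over both $E$ and $Z_Y$. Hence each $y\in\cY$ is a finite set, and
\begin{align}\label{eq:proper}
\text{$\Ga$ acts on $\cY$ with finite stabilizers and finitely many orbits.}
\end{align}
In particular, a subgroup of $\Ga$ with finitely many orbits on $\cY$ has finite index.

\begin{prop}\label{prop:linear}
The field $E$ is generated by a finite-dimensional $\Ga$-stable $\ku$-subspace $W$ with $1\in W$. Hence $\Ga$ embeds in
$GL(W)$.
\end{prop}

\begin{proof}
Let $H_1\ni 1$ be a finite-dimensional subcoalgebra that generates $H$. Fix a basis of $X$, and let $W_1\subset\Omega$
be the $\ku$-span of the entries of the matrices by which $H_1$ acts. For a non-archimedean absolute value $v$ of
$\Omega$ that is trivial on $\ku$, set $c_v = \max_{w\in W_1}|w|_v\geq1$. Let $\Oc$ be the set of those $z\in\Omega$ for
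which there is $m$ such that
\begin{align*}
|\sigma z|_v\leq c_v^m \qquad\text{for all $\sigma\in T$ and all $v$.}
\end{align*}
Then $\Oc$ is a $T$-stable subalgebra, integrally closed in $\Omega$.

For any finite-dimensional $K$-comodule $V$, the elements of $H_1$ act on $V\ot X$ by matrices with entries in $W_1$.
So the eigenvalues of $h\in H_1^m$ on $V\ot X$ have absolute value at most $c_v^m$. If $\sigma\in T$, then
$\sigma\chi_X(h) = \chi_{\sigma X}(h)$ is a sum of such eigenvalues, for a suitable $V$. Hence $\chi_X(H)\subset\Oc$, and
$\Omega$ is the field of fractions of $\Oc$. Replacing a denominator by the product of its conjugates over $E$, we see
that $E$ is the field of fractions of $\Oc\cap E$.

For fixed $m$, the elements $z\in E(W_1)$ with $|z|_v\leq c_v^m$ for all $v$ have their poles bounded by a fixed divisor
on a normal projective model of $E(W_1)$. So they form a finite-dimensional $\ku$-vector space. Thus $\Ga$ acts locally
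finitely on $\Oc\cap E$. Since $E$ is finitely generated, $W$ exists.
\end{proof}

\subsection{The integer $\ell$}
Let $\partial\in\Der_{\ku}\Omega$ and let $\rho$ be a matrix representation of $H$ over $\Omega$. Then
$\left(\begin{smallmatrix}\rho&\partial\rho\\0&\rho\end{smallmatrix}\right)$ is again a representation, so
$\partial\cdot L\subset L$.

\begin{definition}\label{def:ell}
We set $\cL = \{\partial\in\Der_{\ku}\Omega:\partial\cdot N\subset N\}$ and $\ell = \dim_{\Omega}\cL\leq d$.
\end{definition}

By \eqref{eq:commute} and Proposition \ref{prop:orbit} (ii), for each $Y\in\cX$ we have
\begin{align}\label{eq:L-local}
\partial\in\cL\iff\partial\cdot C_Y\subset N.
\end{align}

Every $f\in L$ takes its values in a finite extension of $E$, because $H$ is affine. Also $\cL$ is a $T$-stable subspace
of $\Der_{\ku}\Omega = \Omega\ot_E\Der_{\ku}E$. By Galois descent,
\begin{align*}
N &= \Omega\ot_EN_E, & &\text{where } N_E = N\cap\Hom_{\ku}(H,E);\\
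\cL &= \Omega\ot_E\cL_E, & &\text{where } \cL_E = \cL\cap\Der_{\ku}E.
\end{align*}
Let $\cD$ be the ring of operators generated by $E$ and $\cL_E$, and let $\cD_{\Omega} = \Omega\cD$. Since $\cL_E$ is
closed under the bracket, the ordered monomials in a basis of $\cL_E$ span $\cD$ over $E$. In characteristic 0 their
symbols show that they are linearly independent over $\Omega$, even after restriction to a subfield with algebraic
closure $\Omega$. The graded ring associated to the order filtration $(\cD_{\leq n})$ is thus a polynomial ring over $E$
in $\ell$ variables. In particular $\cD$ is Noetherian, and so is $\cD_{\Omega}$. The skew group ring
\begin{align*}
R = \cD\rtimes\Ga
\end{align*}
acts on $N_E$, and this action commutes with that of $K$ by \eqref{eq:commute}.

\subsection{Structure of $N$}
The next lemma is evident when $H$ is Noetherian.

\begin{lemma}\label{lemma:rank}
For every $i \geq 0$, the right $Q$-module $(J^i/J^{i+1})\ot_HQ$ has finite length.
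\end{lemma}

\begin{proof}
For a right $H$-module $M$, let $\rk M$ be the sum of the lengths of the $Q$-modules $(MJ^i/MJ^{i+1})\ot_HQ$. By
\ref{P3}, $J$ is nilpotent and $Q$ is flat over $H/J$. So $\rk$ is additive on exact sequences, by the usual refinement
argument for the reduced rank. We must show that $\rk H<\infty$.

Pick $0\neq u\in H$ with $uJ = 0$, and write $\Delta(u) = \sum u_i'\ot u_i''$ with the $u_i''$ linearly independent.
Choose an ideal $I$ of finite codimension modulo which they remain independent. Let $V = (H/I)^*$, with right action
$(\xi g)(h) = \xi(h\Ss(g))$. The map $uH\ot V\to H$, $h\ot\xi\mapsto h\sw1\xi(h\sw2)$, is $H$-linear for the diagonal
action. Its image is a right ideal that contains the non-zero right coideal spanned by the $u_i'$. This coideal has an
element $z$ with $\varepsilon(z) = 1$, so the image contains $z\sw1\Ss(z\sw2) = 1$. Thus $H$ is a quotient of
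$(H/J)\ot V$, which embeds in the sum of the modules $Q_P\ot V$ over the minimal primes $P$.

Each $Q_P\ot V$ is a module over $H\ot Z_P$ of finite dimension over $Z_P$. Let $M$ be one of its composition factors and
let $P'$ be the annihilator of $M$ in $H$. By \ref{P4}, $M$ is a $Q_{P'}$-module, of finite dimension over a field $F$
that contains $Z_{P'}$ and is finite over $Z_P$. If $P'\in\Pg$, then $F$ is finite over $Z_{P'}$ by the maximality of
$d$, so $\rk M<\infty$. If $P'\notin\Pg$, then $P'Q = Q$ by \ref{P2}, so $\rk M = 0$.
\end{proof}

Set $N_{[i]} = \{f\in N:f(J^i) = 0\}$. This is a finite filtration of $N$ by subcoalgebras that are stable under $T$ and
$\cD_{\Omega}$, with $N_{[0]} = 0$.

\begin{prop}\label{prop:structure}
\begin{enumerate}
\item The action gives an isomorphism $\bigoplus_{Y\in\cX}\cD_{\Omega}\ot_{\Omega}C_Y\to N_{[1]}$. Each
$\cD_{\Omega}\cdot C_Y$ is a subcoalgebra with coradical $C_Y$.
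\item $N_{[i+1]}/N_{[i]} = \bigoplus_{Y\in\cX}N_{i,Y}$, where $N_{i,Y}$ is the largest subcomodule with all composition
factors isomorphic to $Y$. Each $N_{i,Y}$ is a finitely generated $\cD_{\Omega}$-module.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The regular elements of $H/J$ act invertibly on the generic modules, hence on all $N_{[1]}$-comodules. So $N_{[1]}$
identifies with a subcoalgebra of $\bigoplus_{P\in\Pg}(Q_P\ot\Omega)^{\circ}$. In particular it is a $Q$-bimodule under
translations.

Fix $P\in\Pg$ and a basis $q_1,\dots,q_s$ of $Q_P$ over $Z = Z_P$. Since $Q_P$ is central simple, every ideal of
$Q_P\ot\Omega = Q_P\ot_Z(Z\ot\Omega)$ is generated by an ideal of $Z\ot\Omega$. Therefore the map
$f\mapsto(z\mapsto f(zq_j))_j$ identifies the $P$-component of $N_{[1]}$ with $C^{\oplus s}$, for a subcoalgebra $C$ of
$(Z\ot\Omega)^{\circ}$. This map commutes with derivations and takes $C_Y$ onto $(\Omega\iota_Y)^{\oplus s}$. The
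coalgebra $C$ is cocommutative. So it is the direct sum of the irreducible components $C(Y)$ of the group-likes
$\iota_Y$, where $Y\in\cX$ has annihilator $P$.

Every $\iota_Y$-derivation $Z\to\Omega$ is $\partial\cdot\iota_Y$ for a unique $\partial\in\Der_{\ku}\Omega$. By
\eqref{eq:L-local}, it lies in $C(Y)$ if and only if $\partial\in\cL$. Thus the primitive elements of $C(Y)$ form a space
of dimension $\ell$. As the dual algebra is commutative, the $n$-th term of the coradical filtration of $C(Y)$ has
dimension at most $\binom{n+\ell}{\ell}$. This term contains $\Omega\cD_{\leq n}\cdot\iota_Y$, which has exactly that
dimension. Hence $C(Y)$ is a free $\cD_{\Omega}$-module with basis $\iota_Y$, and (i) follows.

\medbreak
(ii) By Lemma \ref{lemma:rank}, there are $j_1,\dots,j_m\in J^i$ whose images generate $(J^i/J^{i+1})\ot_HQ$. Consider
\begin{align*}
N_{[i+1]}\to N_{[1]}^{\oplus m}, \qquad f\mapsto\big(f(j_1\,\cdot\,),\dots,f(j_m\,\cdot\,)\big).
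\end{align*}
This is a map of comodules and of $\cD_{\Omega}$-modules. For fixed $f$, the map $j\mapsto f(j\,\cdot\,)$ from
$J^i/J^{i+1}$ to $N_{[1]}$ is right $H$-linear, so it factors through $(J^i/J^{i+1})\ot_HQ$. Hence the displayed map has
kernel $N_{[i]}$. Its image is a subcomodule of $\bigoplus_Y(\cD_{\Omega}\cdot C_Y)^{\oplus m}$. The summands have no
composition factor in common, so the image is the direct sum of its intersections with them. These are finitely
generated because $\cD_{\Omega}$ is Noetherian.
\end{proof}

For $y\in\cY$, set $\chi_y = \sum_{Y\in y}\chi_Y\in N_E$. Then $\Pi = \bigoplus_{y\in\cY}\ku\chi_y$ is the permutation
module of $\Ga$ on $\cY$.

\begin{coro}\label{coro:structure}
\begin{enumerate}
\item $N_E$ is a finitely generated $K_E$-module, and $K_E$ embeds in $N_E^{\oplus m}$ for some $m$.
\item $N_E$ is a finitely generated $R$-module.
\item The $\ku\Ga$-module $N_E$ is projective, and $\Pi$ is a direct summand of it.
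\end{enumerate}
\end{coro}

\begin{proof}
(i) The corresponding statements hold for $N$ and $K_{\Omega}$, by definition and by Proposition \ref{prop:orbit} (iii).
To descend them, expand the generators, and the image of $1$, in a basis of $\Omega$ over $E$.

Next, Proposition \ref{prop:structure} and Galois descent give a finite filtration of the $R$-module $N_E$ with layers
$\bigoplus_{y\in\cY}N_{i,y}$. Here $\Omega\ot_EN_{i,y} = \bigoplus_{Y\in y}N_{i,Y}$, so $N_{i,y}$ is finitely generated
over $\cD$, and $\gamma\cdot N_{i,y} = N_{i,\gamma y}$. Now (ii) follows from \eqref{eq:proper}. Again by
\eqref{eq:proper}, the layers of $N_E$ and of $N_E/\Pi$ are direct sums of $\ku\Ga$-modules induced from finite
subgroups. These are projective in characteristic 0, whence (iii).
\end{proof}

\section{Finiteness properties}\label{sec:properties}

By Corollary \ref{coro:structure} we may fix a finite-dimensional $E$-subspace $M_0$ of $N_E$ such that
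$KM_0 = R\cdot M_0 = N_E$. We require that $M_0$ contain $\chi_{y_0}$, and also the components $f_1,\dots,f_m$ of the
image of $1$ under an embedding $K_E\to N_E^{\oplus m}$. For a finite $\Sigma\subset\Ga$, set
$R_{s,\Sigma} = \sum_{\gamma\in\Sigma}\cD_{\leq s}\gamma$, so that $R_{s,\Sigma}^n = R_{ns,\Sigma^n}$. Let $C\subset K$
be a subspace. Since the actions of $K$ and $R$ commute, induction on $n$ gives
\begin{align}
\label{eq:up} CM_0\subset R_{s,\Sigma}\cdot M_0 &\implies C^nM_0\subset R_{ns,\Sigma^n}\cdot M_0,\\
\label{eq:down} R_{1,\Sigma}\cdot M_0\subset CM_0 &\implies R_{n,\Sigma^n}\cdot M_0\subset C^nM_0.
\end{align}
Given a finite-dimensional $C$, the premise of \eqref{eq:up} holds for some $s$ and $\Sigma$. Given $\Sigma$, the
premise of \eqref{eq:down} holds for some finite-dimensional $C$.

\subsection{Supports and finite generation}
Let $V$ be a finite-dimensional $K$-comodule. Multiplication by $\chi_V$ preserves $\Pi$, commutes with $\Ga$, and has
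non-negative integer entries in the basis $(\chi_y)$. Let $\Phi(V)\subset\cY$ be the support of $\chi_V\chi_{y_0}$. It is
the union of the sets $\Phi(V')$ over the composition factors $V'$ of $V$, and each of these has at most
$c_0 = D^2|y_0|$ elements. The sets $\Phi(V)$ cover $\cY$.

\begin{lemma}\label{lemma:supports}
Let $\Ga_1\leq\Ga$ have finite index, and let $\cY_1\ni y_0$ be a finite set with $\cY = \Ga_1\cY_1$.
\begin{enumerate}
\item For every $V$ there is a finite $\Sigma\subset\Ga_1$ with $\Phi(V^{\ot n})\subset\Sigma^n\cY_1$ for all $n$.
\item For every finite $\Sigma\subset\Ga$ there is $V$ with $\Sigma^ny_0\subset\Phi(V^{\ot n})$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $\Sigma$ so that $\Sigma\cY_1$ contains the supports of all $\chi_V\chi_y$, $y\in\cY_1$. For (ii), choose
$V$ with $\Sigma y_0\subset\Phi(V)$. Then argue by induction on $n$, using
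$\chi_V\chi_{\gamma y} = \gamma\cdot(\chi_V\chi_y)$ and the absence of cancellation.
\end{proof}

\begin{theorem}\label{thm:affine}
$K$ is affine if and only if $\Ga$ is finitely generated.
\end{theorem}

\begin{proof}
If $C_V$ generates $K$, then every simple $K$-comodule is a composition factor of some $V^{\ot n}$. By
Lemma \ref{lemma:supports} (i), a finitely generated subgroup of $\Ga$ has finitely many orbits on $\cY$. So it has finite
index, and $\Ga$ is finitely generated.

Conversely, let $\Sigma\ni1$ be a finite symmetric generating set of $\Ga$ and take $C$ as in \eqref{eq:down}. Then
$N_E = K'M_0$, where $K'$ is the subalgebra generated by $C$. By Proposition \ref{prop:orbit} (iii), $K_{\Omega}$ is a
finitely generated $K'_{\Omega}$-module. Hence $K$ is a finitely generated $K'$-module, and so it is affine.
\end{proof}

\subsection{The co-Frobenius property}

\begin{theorem}\label{thm:cofrob}
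$K$ is co-Frobenius if and only if $\ell = 0$.
\end{theorem}

\begin{proof}
If $K$ is co-Frobenius, then it is a direct sum of finite-dimensional comodules. So is $N^{\oplus b}$, by
Proposition \ref{prop:orbit} (i). The socle $C_X$ of the subcomodule $\cD_{\Omega}\cdot C_X$ lies in a finite subsum, and
the projection onto this subsum is then injective on $\cD_{\Omega}\cdot C_X$. Hence $\ell = 0$, by
Proposition \ref{prop:structure} (i).

If $\ell = 0$, then $[N:Y]<\infty$ for all $Y\in\cX$, by Proposition \ref{prop:structure} (ii). Let $V$ be a simple
$K$-comodule and let $Y$ be a composition factor of $V\ot X$. Then $[K:V]\leq[K_{\Omega}\ot X:Y]<\infty$ by
Proposition \ref{prop:orbit} (i). So $K$ is co-Frobenius, see \S\ref{subsec:coefficients}.
\end{proof}

\subsection{Gelfand-Kirillov dimension}
Our reference for growth is \cite{kl}. We compare the growth functions themselves.

\begin{theorem}\label{thm:gk}
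\begin{enumerate}
\item For every finite-dimensional $C\subset K$ there are a finite $\Sigma\subset\Ga$ and $c>0$ such that
$\dim C^n\leq c\,n^{\ell}|\Sigma^n|$ for all $n\geq1$.
\item For every finite $\Sigma\subset\Ga$ there are a finite-dimensional $C\subset K$ and $c>0$ such that
$n^{\ell}|\Sigma^n|\leq c\dim C^n$ for all $n\geq1$.
\end{enumerate}
In particular, $\GK K = \ell+\GK\ku\Ga$.
\end{theorem}

\begin{proof}
Since $M_0$ contains $f_1,\dots,f_m$, we have
\begin{align*}
m^{-1}\dim_{\ku}C^n\leq\dim_EC^nM_0\leq\dim_{\ku}C^n\,\dim_EM_0.
\end{align*}
Let $\Ga_{y_0}$ be the stabilizer of $y_0$, which is finite. Then
\begin{align*}
\binom{s+\ell}{\ell}\frac{|\Sigma|}{|\Ga_{y_0}|}\leq\dim_E R_{s,\Sigma}\cdot M_0
\leq\binom{s+\ell}{\ell}|\Sigma|\dim_EM_0.
\end{align*}
The upper bound is clear. For the lower bound, $R_{s,\Sigma}\cdot M_0$ contains the spaces $\cD_{\leq s}\cdot\chi_y$,
$y\in\Sigma y_0$. By Proposition \ref{prop:structure} (i), these are independent and have dimension
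$\binom{s+\ell}{\ell}$. Now (i) follows from \eqref{eq:up}, and (ii) from \eqref{eq:down}.
\end{proof}

\subsection{Noetherianity}
The action of $\Ga$ on $N_E$ is only semilinear over $E$, and $N_E$ need not be finitely generated over $K$ itself. So
chain conditions do not pass directly from $K$ to $\Ga$. We use two counting arguments instead. If $\Up\leq\Ga$ and
$\Phi\subset\cY$, then $|\Up\backslash\Phi|$ denotes the number of $\Up$-orbits that meet $\Phi$.

\begin{lemma}\label{lemma:orbits}
Assume that $K$ is Noetherian. Then every $\Up\leq\Ga$ has a finitely generated subgroup $\Up'$ such that
$|\Up'\backslash\Phi(V)|\leq c_0\,|\Up\backslash\Phi(V)|$ for all $V$.
\end{lemma}

\begin{proof}
Let $\omega(\Up)$ be the augmentation ideal of $\ku\Up$. Then $\omega(\Up)N_E$ is a $K$-submodule of $N_E$. Since
$K\chi_{y_0}$ is a Noetherian $K$-module, there is a finitely generated $\Up'\leq\Up$ with
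\begin{align*}
K\chi_{y_0}\cap\omega(\Up)N_E = K\chi_{y_0}\cap\omega(\Up')N_E.
\end{align*}
By Corollary \ref{coro:structure} (iii), $\Pi\cap\omega(\Up')N_E = \omega(\Up')\Pi$. So the projection
\begin{align*}
\ku[\Up'\backslash\cY] = \Pi/\omega(\Up')\Pi\longrightarrow\Pi/\omega(\Up)\Pi = \ku[\Up\backslash\cY]
\end{align*}
is injective on the image of $K\chi_{y_0}\cap\Pi$.

Consider the images in $\ku[\Up'\backslash\cY]$ of the vectors $\chi_{V'}\chi_{y_0}$, where $V'$ runs over the composition
factors of $V$. By the above, they span a space of dimension at most $|\Up\backslash\Phi(V)|$. Their coefficients are
non-negative, so the union of their supports has $|\Up'\backslash\Phi(V)|$ elements. A basis chosen among them has the
same union of supports, and each support has at most $c_0$ elements.
\end{proof}

A non-zero Noetherian ring $K$ satisfies the \emph{strong rank condition}: if $K^{\oplus p}$ embeds in $K^{\oplus q}$,
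then $p\leq q$ \cite[\S 1D]{lam}. For group algebras, this condition was related to amenability in
\cite{bartholdi,kropholler}.

\begin{lemma}\label{lemma:free}
If $K$ is Noetherian, then $\Ga$ has no free subgroup of rank two.
\end{lemma}

\begin{proof}
Suppose that $\gamma_1,\gamma_2$ freely generate a subgroup. Its augmentation ideal is a free right module with basis
$\gamma_1-1$, $\gamma_2-1$, and $N_E$ is flat over its group algebra by Corollary \ref{coro:structure} (iii). Hence, for
any $0\neq u\in E$, the $K$-linear map
\begin{align*}
\theta: N_E^{\oplus2}\to N_E, \qquad (f,g)\mapsto u(\gamma_1-1)\cdot f+u(\gamma_2-1)\cdot g,
\end{align*}
is injective.

Let $M_1\subset M_0$ be a finite-dimensional $\ku$-subspace that spans $M_0$ over $E$ and contains $f_1,\dots,f_m$. With
$W$ as in Proposition \ref{prop:linear}, let $F_n$ be the $K$-submodule of $N_E$ generated by $W^nM_1$. Clearing
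denominators, we find $s$ and $0\neq u\in W^s$ such that $u\gamma_i\cdot M_1\subset F_s$ for $i = 1,2$. Since $W$ is
$\Ga$-stable, $\theta$ maps $F_n^{\oplus2}$ into $F_{n+s}$ for all $n$. So $F_0^{\oplus2^n}$ embeds in $F_{ns}$, and
$K^{\oplus2^n}$ embeds in $F_{ns}^{\oplus m}$.

The last module is a quotient of $K^{\oplus q(n)}$, where $q(n) = m\dim M_1\dim W^{ns}$ is bounded by a polynomial in $n$.
Lifting the embedding, we see that $K^{\oplus2^n}$ embeds in $K^{\oplus q(n)}$. For large $n$ this contradicts the strong
rank condition.
\end{proof}

\begin{theorem}\label{thm:noeth}
$K$ is Noetherian if and only if $\Ga$ is polycyclic-by-finite.
\end{theorem}

\begin{proof}
Let $\Ga$ be polycyclic-by-finite. Then $R$ is Noetherian \cite[1.5.12]{mr}, so $N_E$ is a Noetherian $R$-module by
Corollary \ref{coro:structure} (ii). If $I$ is a right ideal of $K$, then $IN_E$ is an $R$-submodule. It determines $IN$,
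and hence $I$ by Proposition \ref{prop:orbit} (iii). Thus $K$ is right Noetherian. It is left Noetherian because the
antipode is bijective.

\medbreak
Conversely, let $K$ be Noetherian. By Lemma \ref{lemma:orbits} with $\Up = \Ga$, some finitely generated subgroup has
finitely many orbits on $\cY$. So $\Ga$ is finitely generated. By Proposition \ref{prop:linear}, Lemma \ref{lemma:free}
and the Tits alternative \cite{tits}, $\Ga$ is solvable-by-finite. By the Lie-Kolchin theorem, a subgroup $\Ga_1$ of finite
index is triangularizable. The unipotent elements of $\Ga_1$ form a nilpotent normal subgroup $\Up$ with $\Ga_1/\Up$
abelian.

Take $\Up'\leq\Up$ as in Lemma \ref{lemma:orbits}, and let $\Sigma\subset\Ga_1$ be finite. By Lemma \ref{lemma:supports},
there are $V$ and a finite $\Sigma_1\subset\Ga_1$ with $\Sigma^ny_0\subset\Phi(V^{\ot n})\subset\Sigma_1^n\cY_1$ for all
$n$. Therefore
\begin{align*}
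|\Up'\backslash\Sigma^ny_0|\leq c_0\,|\Up\backslash\Sigma_1^n\cY_1|.
\end{align*}
The right-hand side is bounded by a polynomial in $n$, since $\Ga_1/\Up$ is abelian. The stabilizer of $y_0$ is finite,
so the number of cosets $\Up'\gamma$ with $\gamma\in\Sigma^n$ is also bounded by a polynomial. By
Lemma \ref{lemma:milnor}, $\Ga_1$ is polycyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
Part (i) follows from Theorems \ref{thm:noeth} and \ref{thm:affine}. For (ii), let $K'\subset K$ be a Hopf subalgebra and
use the same $X$. Then $\cX'\subset\cX$, so $T'\leq T$, and $E_0$ is admissible for $K'$ as well. Thus $\Ga'\leq\Ga$, and
Theorem \ref{thm:noeth} applies. In (iii), $\Ga$ is finitely generated of polynomial growth. So it is nilpotent-by-finite
\cite{gromov}, hence polycyclic-by-finite.

Finally, a finitely generated linear group has either exponential growth or polynomial growth of integer degree. This
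follows from \cite{tits} and the theorems of Milnor, Wolf and Bass, see \cite[Chapter 11]{kl}. So (iv) is a consequence of
Theorems \ref{thm:affine} and \ref{thm:gk}.
\end{proof}

\section{Central extensions and examples}\label{sec:examples}

\subsection{Hopf algebras with a central Hopf subalgebra}
Let $A$ and $H$ be as in Theorem \ref{thm:central}. Then $H$ is faithfully flat over $A$ \cite[3.3]{sch}, so $A\subset H$
is $H_{\varepsilon}$-Galois. By the theorem of Kreimer and Takeuchi \cite{kt}, $H$ is a finitely generated $A$-module;
this answers \cite[Question 1]{ant}. By faithful flatness $A$ is Noetherian, so $A = \Oc(G)$ for an algebraic group $G$
\cite{molnar}. Thus $H$ is affine PI and residually finite-dimensional, and $d = \dim G$.

Let $\varpi:K\to A^{\circ}$ be the restriction map. Its image $U$ is cocommutative, so $U = U(\lgo)\rtimes\ku\Lambda$ with
$\lgo\subset\operatorname{Lie}G$ and $\Lambda\leq G$.

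\begin{proof}[Proof of Theorem \ref{thm:central}]
(i) Regard $K$ as a Hopf module with respect to $\varpi:K\to U$. The simple $U$-comodules are given by the elements
$\lambda\in\Lambda$, and $r_{\lambda}(K)\leq\dim H/H\ker\lambda$ is bounded. By Lemma \ref{lemma:cofree},
$K\simeq U^{\oplus b}$ as $U$-comodules, so $K$ is faithfully coflat. The map $\varpi$ is conormal, because
$f(h\sw1z\Ss(h\sw2)) = \varepsilon(h)f(z)$ for $f\in K$, $h\in H$, $z\in A$. Its coinvariants are
$K\cap H_{\varepsilon}^* = \ag$. Hence the sequence is exact, by \cite[1.2.14]{ad}.

\medbreak
(ii) The algebra $A$ acts on $X$ by a character $x:A\to\Omega$. Let $E_0$ be the field of fractions of $x(A)$. Then $Z_X$
is finite over $E_0$, so $x$ is the generic point of a component of $G$. Restriction to $A$ maps $N$ onto $U_{\Omega}x$.
Hence the characters by which $A$ acts on the members of $\cX$ are exactly the products $\lambda x$, $\lambda\in\Lambda$.

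For $\sigma\in T$ we thus have $\sigma\cdot x = \lambda_{\sigma}x$ with $\lambda_{\sigma}\in\Lambda$, and so $E_0$ is
admissible. By \eqref{eq:commute}, $\sigma\cdot(\lambda x) = \lambda\lambda_{\sigma}x$. Therefore
$\sigma\mapsto\lambda_{\sigma}^{-1}$ embeds $\Ga$ in $\Lambda$. The image has finite index, since $T$ has finitely many
orbits on $\cX$. The conditions on $\Ga$ in Theorem \ref{thm:main}, and the number $\GK\ku\Ga$, are unaffected by a change
of finite index.

It remains to compute $\ell$. For $\xi\in\lgo$, the product $\xi x$ is an $x$-derivation. So $\xi x = \partial_{\xi}\cdot x$
for a unique $\partial_{\xi}\in\Der_{\ku}\Omega$. The $\Omega$-span $\cL'$ of the $\partial_{\xi}$ is closed under the
bracket and has dimension $\dim\lgo$. Let $\cD'$ be the ring generated by $\Omega$ and $\cL'$. By \eqref{eq:commute},
$U(\lgo)_{\Omega}x = \cD'\cdot x\simeq\cD'$. If $\partial\in\cL$, then $\partial\cdot x$ is an $x$-derivation in
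$U_{\Omega}x$, so it lies in $\lgo_{\Omega}x$. Hence $\cL\subset\cL'$.

Let $N_x\subset N$ be the generalized eigenspace of $A$ with character $x$. Only finitely many $Y\in\cX$ lie over $x$, so
$N_x$ is a finitely generated $\cD_{\Omega}$-module by Proposition \ref{prop:structure} (ii). Restriction maps it onto
$U(\lgo)_{\Omega}x$. Thus $\cD'$ is finitely generated over $\cD_{\Omega}$. But $\cD'$ is free over $\cD_{\Omega}$ on the
ordered monomials in a basis of a complement of $\cL$ in $\cL'$. So $\cL = \cL'$.

\medbreak
(iii) By (i) and \cite[2.13]{ac}, $K$ is cosemisimple if and only if $\ag$ and $U$ are. For $U$ this means $\lgo = 0$, and
for $\ag$ it is equivalent to semisimplicity \cite{lr}.

\medbreak
(iv) The global dimension of a Hopf algebra is the projective dimension of its trivial module \cite[2.4]{ll}. Suppose that
$\ag$ is not semisimple. As observed in \cite[\S 4.5]{ant}, then $\gldim K = \infty$, because $\ag$ is Frobenius and $K$ is
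free over it \cite[2.1]{sch}.

Suppose that $\ag$ is semisimple, with normalized integral $e$. By (i), $\ker\varpi = K(1-e) = (1-e)K$. So $e$ is central
and $U$ is a direct factor of the algebra $K$, whence $\gldim K = \gldim U$. Set $n = \dim\lgo$ and $c = \cd_{\ku}\Lambda$.
Since $U$ is free over $\ku\Lambda$, we have $\gldim U\geq c$, and we may assume $c<\infty$. The spectral sequence
\begin{align*}
H^p(\Lambda,H^q(\lgo,M))\Longrightarrow\Ext_U^{p+q}(\ku,M)
\end{align*}
gives $\gldim U\leq n+c$ and $\Ext_U^{n+c}(\ku,M)\simeq H^c(\Lambda,H^n(\lgo,M))$. Choose a $\ku\Lambda$-module $M'$ with
$H^c(\Lambda,M')\neq0$, let $\lgo$ act on it by zero, and take $M = M'\ot\bigwedge^n\lgo$. Then $H^n(\lgo,M)\simeq M'$, so
$\gldim U = n+c$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\Lambda\leq G$. For $K = \cH(\Lambda)$ we have $\ag = H_{\varepsilon}^*$ and $U = \ku\Lambda$. So $\cH(\Lambda)$ is
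regular if and only if $H_{\varepsilon}$ is semisimple and $\cd_{\ku}\Lambda<\infty$.

A larger Hopf algebra $\cH((\Lambda))$ is defined, but not studied, in \cite[\S 3.4]{ant}. Its comodules are the modules
on which all the generalized eigenvalues of $A$ lie in $\Lambda$. Every $A$-module $M$ embeds in $H\ot_AM$, so here
$U = U(\operatorname{Lie}G)\rtimes\ku\Lambda$. Thus $\cH((\Lambda))$ is Noetherian if and only if $\Lambda$ is
polycyclic-by-finite, it is co-Frobenius if and only if $G$ is finite, and
\begin{align*}
\GK\cH((\Lambda)) = \dim G+\GK\ku\Lambda.
\end{align*}
\end{example}

\begin{example}
This example shows why an admissible field is needed. Let $H$ be the group algebra of $\mathbb Z\rtimes\mathbb Z/2$, the
infinite dihedral group, and let $V_z$ be the module induced from the character $1\mapsto z$ of $\mathbb Z$. Then
$V_z\simeq V_{1/z}$ and $V_z\ot V_w\simeq V_{zw}\oplus V_{z/w}$. For $\Lambda\leq\ku^{\times}$, let $K$ be spanned by the
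coefficients of the $V_{\lambda}$, $\lambda\in\Lambda$. Take $X = V_t$ with $t$ transcendental. Then $T$ consists of the
$\sigma$ with $\sigma t\in\Lambda t^{\pm1}$. The field $Z_X = \ku(t+t^{-1})$ is not $T$-stable unless
$\Lambda\subset\{\pm1\}$. The field $\ku(t)$ is admissible, and it gives $\Ga\simeq\Lambda\rtimes\mathbb Z/2$ and $\ell = 0$.
\end{example}

Theorem \ref{thm:main} applies equally to the Hopf algebra of \cite{gl}, where no substitute for $A$ exists. In this
generality we have no criterion for cosemisimplicity or regularity. Theorem \ref{thm:central} and \cite{lr} suggest the
following.

\begin{question}
Let $K$ be as in Theorem \ref{thm:main}. If $K$ is cosemisimple, is $\Ss^2$ the identity? If $\gldim K$ is finite, does it
equal $\ell+\cd_{\ku}\Ga$?
\end{question}

\end{document}
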